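\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CLA}{Claim}

\begin{document}
\title{A short proof that a $\frac32$-tough plane triangulation\\ need not have a 2-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract}.}
Answering questions of Owens and of Bauer, Broersma, and Schmeichel, Shan constructed a $\frac32$-tough plane triangulation with no 2-factor. Its toughness was verified by a long analysis of an extremal cutset. We give a short, self-contained proof of Shan's theorem. We arrange the same building blocks along a long cylinder, where the toughness follows from one discharging argument.

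\section{Introduction}

All graphs are finite and simple. We write $c(G)$ for the number of components of a graph $G$, and call $W\subseteq V(G)$ a \emph{cutset} if $c(G-W)\ge2$. For disjoint vertex sets or subgraphs $X$ and $Y$, let $e_G(X,Y)$ be the number of edges of $G$ between them. The set of integers from $p$ to $q$ is denoted by $[p,q]$. A \emph{2-factor} is a spanning subgraph in which all degrees are 2. Following Chv\'atal~\cite{Chvatal}, we say that $G$ is \emph{$t$-tough} if every cutset $W$ satisfies $|W|\ge t\cdot c(G-W)$.

A noncomplete planar graph that is $t$-tough for some $t>\frac32$ is 4-connected, and hence hamiltonian by a theorem of Tutte~\cite{Tutte56}. In the other direction, Owens~\cite{Owens} found $t$-tough plane triangulations without a 2-factor for every $t<\frac32$. He asked what happens at $t=\frac32$, as did Bauer, Broersma, and Schmeichel~\cite{BBS}. Shan settled the problem.

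\begin{THM}[Shan~\cite{Shan}]\label{main}
There exists a $\frac32$-tough plane triangulation with no 2-factor.
\end{THM}

Hao, Ma, Shan, and Yang~\cite{HMSY} then showed that every such triangulation has two vertices of degree 3 at distance at most 2. More recently, Shan~\cite{Shan26} obtained non-hamiltonian $\frac32$-tough triangulations whose vertices of degree 3 are far apart, taking Theorem~\ref{main} as the starting point. The only earlier proof of Theorem~\ref{main} that we know is the original one. It determines the structure of an extremal cutset through more than a dozen claims, followed by a case analysis.

We give a shorter proof. The building blocks are those of~\cite{Shan}: triangles joined through vertices of degree 4, triangles surrounded by three vertices of degree 3, and one large piece made of nested cycles. Our 2-coloring of faces corresponds to the bipartition of Shan's component graph. The new ingredients are the arrangement of the blocks and the proof of toughness. Each vertex of a cutset distributes one unit of charge among the adjacent components. This is a weighted form of the count used by Matthews and Sumner~\cite{MS} for claw-free graphs. Only the vertices of degree 3 cause a deficit. We place them in widely separated triples along a cylinder, so that the outermost component has a surplus that makes up for them. The graph has about $2\cdot10^5$ vertices, against 838 in~\cite{Shan}, but it is repetitive and the proof needs no computer.

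Section 2 contains two lemmas. The construction and the proof of Theorem~\ref{main} are in Section 3.

\section{Preliminary results}

Besides Euler's formula and Menger's theorem, we use two textbook facts: a plane triangulation on at least four vertices is 3-connected, and a plane graph in which every face is bounded by a cycle is 2-connected. The first lemma is a case of the easy direction of Tutte's factor theorem~\cite{Tutte52}.

\begin{LEM}\label{parity}
Let $S,T\subseteq V(G)$ be disjoint, with $T$ independent, and suppose that $e_G(Q,T)$ is odd for every component $Q$ of $G-(S\cup T)$. If $G$ has a 2-factor, then
\[
2|T|\le 2|S|+\sum_Q\bigl(e_G(Q,T)-1\bigr).
\]
\end{LEM}

\begin{proof}
A 2-factor $F$ has an even number of edges leaving $Q$. So it omits an edge from $Q$ to $T$ or uses an edge from $Q$ to $S$, and hence $e_F(Q,T)\le e_G(Q,T)-1+e_F(Q,S)$. Now sum over $Q$, and use $2|T|=e_F(S,T)+\sum_Qe_F(Q,T)$ and $e_F(S,T)+\sum_Qe_F(Q,S)\le2|S|$.
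\end{proof}

Two disjoint cycles $x_0\ldots x_{n-1}x_0$ and $y_0\ldots y_{n-1}y_0$ are \emph{joined by a band} if $x_jy_j$ and $x_jy_{j+1}$ are edges for all $j$ modulo $n$. In a band, each vertex has two neighbors on the other cycle, and these two are adjacent. The next lemma plays the role of Claim~3 in~\cite{Shan}.

\begin{LEM}\label{collar}
Let $K_0,\ldots,K_9$ be disjoint cycles in a graph $G$, each joined to the next by a band. Let $K=V(K_1)\cup\dots\cup V(K_9)$, and suppose that every edge leaving $K$ ends on $K_0$. If $|W|\ge\frac32c(G-W)$ for every cutset $W$ disjoint from $K$, then $G$ is $\frac32$-tough.
\end{LEM}

\begin{proof}
Let $W$ be any cutset, let $w=|W\cap K|$, and let $k$ be the number of components of $G-W$ that meet $K\cup V(K_0)$. Choose $j\in[1,9]$ such that $r:=|W\cap V(K_j)|\le w/9$. At most $\max\{1,r\}$ components meet $K_j$.

For each other component $C$ among the $k$, choose a cycle $K_i$ meeting $C$ with $|i-j|$ minimum. Assign to $C$ all band neighbors of $C\cap K_i$ on the next cycle toward $K_j$. There are at least two of them, and they lie in $W\cap K$ by the choice of $i$. The two band neighbors of a vertex on either side are adjacent. Hence a vertex of $K_j$ is assigned at most twice, and any other vertex at most once. Thus
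\[
k\le\max\{1,r\}+\tfrac12(w+r).
\]
This gives $w\ge\frac32k$ if $r\ge1$, and $w\ge2(k-1)$ if $r=0$. In both cases $w\ge\frac32(k-1)$.

Restoring $W\cap K$ replaces the $k$ components by one and changes no other component. So $c(G-W)=c(G-(W\setminus K))+k-1$, and we are done if $W\setminus K$ is a cutset.

Otherwise $c(G-W)=k\ge2$, and we may assume $r=0$. Among the $k-1$ components missing $K_j$, take one, $C$, whose chosen cycle $K_i$ is farthest from $K_j$. No vertex of $K_i$ is assigned. Either $K_i$ contains a vertex of $W$, or $K_i\subseteq C$ and at least three vertices are assigned to $C$. Hence $|W|\ge2(k-1)+1\ge\frac32k$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We build the graph $G$ in three steps.

\medskip
\noindent\textbf{Step 1}: A capped cylinder $P$.
\medskip

Divide an equilateral triangle into $17^2$ congruent equilateral triangles. Color white those that point the same way as the large one, and color the others black. The boundary is a 51-cycle $R_0$, all of whose edges lie on white triangles. Surround it with nested 51-cycles $R_1,\ldots,R_{377}$, and join consecutive cycles by bands. Writing $R_i=s_{i,0}\ldots s_{i,50}s_{i,0}$, with second indices modulo 51, we color the new faces as follows:
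\[
s_{i,j}\,s_{i+1,j}\,s_{i+1,j+1}\ \text{ is white},\qquad
s_{i,j}\,s_{i,j+1}\,s_{i+1,j+1}\ \text{ is black}.
\]
Color the outer face black. Call this plane graph $P$, and let $S=V(P)$. Each edge lies on one white and one black face. All degrees are 4 or 6, and the vertices of $R_{377}$ have degree 4.

The cycles $R_i$ are the \emph{rings}. The 102 paths $s_{0,j}s_{1,j}\ldots s_{377,j}$ and $s_{0,j}s_{1,j+1}\ldots s_{377,j+377}$ are the \emph{rays}. Rings and rays are called \emph{lines}. The lines are pairwise edge-disjoint, and each $s_{i,j}$ lies on three of them.

For $\ell\in[0,26]$, the closed annulus from $R_{14\ell}$ to $R_{14\ell+13}$ is a \emph{zone}. The 27 zones are pairwise disjoint. In each zone, we call the black face $s_{i,0}s_{i,1}s_{i+1,1}$ with $i=14\ell+6$ \emph{special}. It lies strictly between the first six and the last six rings of the zone.

\medskip
\noindent\textbf{Step 2}: Filling the faces of $P$ (see Figure~\ref{faces}).
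\medskip

Subdivide each edge $e$ of $P$ by a vertex $t_e$. In each non-special face incident with $e$, including the outer face, add a vertex adjacent to $t_e$ and to both ends of $e$. Call it $a_e$ if the face is white and $b_e$ if the face is black. In each bounded non-special face, join the three added vertices to form a triangle, the \emph{core} of the face. In each special face, join the three vertices of $S$ to form a triangle.

Let $T$, $A$, and $B$ be the sets of all vertices $t_e$, $a_e$, and $b_e$, respectively. Let $T_1$ consist of the 81 vertices $t_e$ with $e$ on a special face. Thus $a_e$ always exists, and $b_e$ exists unless $t_e\in T_1$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.5mm,font=\small}]
\foreach \pos/\lab/\txt in {0/a/white, 4.6/b/{black, not special}}{
 \begin{scope}[shift={(\pos,0)}]
  \foreach \ang in {30,150,270}{
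   \draw (\ang-60:1.7)--(\ang:1.7)--(\ang+60:1.7)--(\ang:0.7)--cycle;
   \draw (\ang:1.7)--(\ang:0.7)--(\ang+120:0.7);}
  \foreach \ang in {30,150,270}{
   \node[v] at (\ang+60:1.7) {$s$};
   \node[v] at (\ang:1.7) {$t$};
   \node[v] at (\ang:0.7) {$\lab$};}
  \node at (0,-2.3) {\txt};
 \end{scope}}
\begin{scope}[shift={(9.2,0)}]
 \foreach \ang in {30,150,270}{
  \draw (\ang-60:1.7)--(\ang:1.7)--(\ang+60:1.7)--cycle;}
 \foreach \ang in {30,150,270}{
  \node[v] at (\ang+60:1.7) {$s$};
  \node[v] at (\ang:1.7) {$t$};}
 \node at (0,-2.3) {special};
\end{scope}
\end{tikzpicture}
\caption{The bounded faces of $P$ after Step 2. The letters indicate the sets $S,T,A,B$.}
\label{faces}
\end{figure}

\medskip
\noindent\textbf{Step 3}: Closing the outer face.
\medskip

The outer face is now bounded by a 102-cycle $K_0$ that alternates between $S$ and $B$. Surround it with nested 102-cycles $K_1,\ldots,K_9$, join consecutive cycles by bands, and triangulate the outside of $K_9$ by chords. Let $K=V(K_1)\cup\dots\cup V(K_9)$. The resulting graph $G$ is a plane triangulation.

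\begin{CLA}\label{nofactor}
The graph $G$ has no 2-factor.
\end{CLA}

\begin{proof}
Let $f$ be the number of faces of $P$. The set $T$ is independent, and $|T|=|S|+f-2$ by Euler's formula. The components of $G-(S\cup T)$ are the $f-28$ cores, each with three edges to $T$, and the component containing $K$, with 51 edges to $T$. Since $2|S|+2(f-28)+50=2|T|-2$, the claim follows from Lemma~\ref{parity}.
\end{proof}

It remains to prove that $|W|\ge\frac32c(G-W)$ for every cutset $W$. By Lemma~\ref{collar} we may assume $W\cap K=\emptyset$, and since $G$ is 3-connected we may assume $c(G-W)\ge3$. From now on, \emph{component} means component of $G-W$. Let $O$ be the component containing $K$, and call the others \emph{inner}. No inner component meets $K_0$. Let $m\le81$ be the number of vertices of $T_1$ that lie in inner components.

A \emph{link} is an edge of $G$ from $S$ to $A\cup V(K_1)$. Each vertex of $A$ is on two links, and each vertex of $S$ is on at most six. We give charge to the components by the following rules. A triangle meets at most one component; if it meets none, the corresponding payment is not made.

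\begin{enumerate}[(R1)]
\item Each vertex of $W\cap(T\cup B)$ pays $\frac12$ to every component adjacent to it.
\item Each vertex of $W\cap A$ pays $\frac13$ to the component meeting its core.
\item \emph{Along} each link $sa_e$, the component meeting the triangle $sa_et_e$ is paid $\frac16$ by $s$ if $s\in W$, and $\frac13$ by $a_e$ if $a_e\in W$. Along each link from $s\in W$ to $K_1$, the vertex $s$ pays $\frac16$ to $O$.
\item Each inner component gets a \emph{bonus} of $\frac12$ for each of its vertices in $T_1$.
\end{enumerate}

A vertex of $T\cup B$ is adjacent to at most two components. Indeed, either its neighbors form a cycle of length at most 5, or it is a vertex $b_e$ of $K_0$ and all its neighbors other than $t_e$ lie in $V(O)\cup W$. So each vertex of $W$ pays at most 1, and
\begin{equation}\label{total}
\text{the components receive at most $|W|+\tfrac m2$ in total.}
\end{equation}

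Let $C$ be a component. A link \emph{leaves} $C$ if it has exactly one end in $C$. By (R3), $C$ receives at least $\frac16$ along every such link. A \emph{gate} of $C$ is a vertex $y\in W\setminus S$ with a neighbor $x\in V(C)\setminus S$. Given a choice of $x$, we single out part of the charge received by $C$ as the \emph{share} of $y$.

\begin{enumerate}[(i)]
\item If $y\in T\cup B$, the share is the $\frac12$ that $y$ pays by (R1).
\item If $y=a_e$ and $x=t_e$, the share is the $\frac23$ that $y$ pays along its two links.
\item Otherwise $x$ and $y$ lie in the core of one white face and have a common neighbor $s\in S$. If $s\in W$, then $s$ pays $\frac16$ to $C$ along $sx$. If not, then $s\in V(C)$ and $y$ pays $\frac13$ to $C$ along $sy$. The share consists of $\frac16$ from this payment and the $\frac13$ that $y$ pays by (R2).
\end{enumerate}

\begin{CLA}\label{gates}
A component with $p$ gates and $q$ leaving links receives at least $\max\{\frac p2,\ \frac p3+\frac q6\}$ by \textup{(R1)--(R3)}.
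\end{CLA}

\begin{proof}
Each share is at least $\frac12$. The shares of different gates do not overlap, because in (iii) the link $sx$ determines $y$. This gives the first bound. For the second, set aside $\frac16$ along each leaving link. Of its own payments to the component, a gate of type (i), (ii), or (iii) still has at least $\frac12$, $\frac23-\frac26$, or $\frac13$ left, respectively.
\end{proof}

\begin{CLA}\label{inner}
Every inner component $C$ receives at least $\frac32$.
\end{CLA}

\begin{proof}
Suppose first that $C$ meets a core, and let $\mathcal F$ be the set of bounded faces of $P$ whose cores meet $C$. The boundary of their union contains a cycle of $P$, so at least three edges $e$ have a face of $\mathcal F$ on exactly one side. For each such $e$, follow the path $a_et_eb_e$ (or $a_et_e$, if $t_e\in T_1$) starting from that side. Its first vertex lies in a core meeting $C$. Hence the first vertex of the path outside $C$, if there is one, is a gate. If there is none, then $t_e\in T_1\cap V(C)$, since the other side of $e$ is not in $\mathcal F$ and $C$ misses $K_0$. So each of these edges gives its own gate or bonus, and we are done by Claim~\ref{gates}.

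Now suppose that $V(C)\subseteq S\cup T$. If $C$ contains a vertex $s\in S$, then each of the at least four edges $e$ of $P$ at $s$ gives $\frac12$ to $C$: from $t_e$ if $t_e\in W$, and otherwise from $b_e$ or as a bonus. If $C$ misses $S$, then it is a single vertex $t_e$. It receives $\frac16$ from each end of $e$, $\frac23$ from $a_e$, and $\frac12$ from $b_e$ or as a bonus.
\end{proof}

\begin{CLA}\label{outer}
The component $O$ receives more than $1+\frac m2$.
\end{CLA}

\begin{proof}
View the lines as subgraphs of $G$ by replacing each edge $e=ss'$ with the path $sa_es'$. Extend each ray by one link to $K_1$, using different links for the two rays that end at the same vertex of $R_{377}$. The lines now consist of links and are still edge-disjoint, and every ray ends in $O$.

\medskip
\noindent\textbf{Case 1}: Some ring $R_i$ is disjoint from $O$.
\medskip

Each of the 102 rays then contains a link leaving $O$. We also find 50 gates. Fix $j\in[1,50]$, and put $e_h=s_{h,j}s_{h,j+1}$ and $g_h=s_{h-1,j}s_{h,j+1}$. The edges $e_h$ and $g_h$ lie on a common white face. The edges $g_h$ and $e_{h-1}$ lie on a common black face, which is not special because $j\ne0$. So there is a path that starts on $K_1$, runs through
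\[
b_{e_h},\ t_{e_h},\ a_{e_h},\ a_{g_h},\ t_{g_h},\ b_{g_h}\qquad\text{for } h=377,376,\ldots,
\]
and stops at $a_{e_i}\notin V(O)$. Its first vertex $y$ outside $O$ is a gate, and we define its share using its predecessor as $x$. Different values of $j$ give different gates.

These shares leave $\frac16$ unused along every link of a ray that leaves $O$. Indeed, in type (ii) we have $y=a_{e_h}$, whose links lie on a ring. In type (iii) we have $x=a_{e_h}$, so $sx$ lies on a ring, while the share uses at most half of the $\frac13$ paid along $sy$. Therefore $O$ receives at least
\[
\frac{102}6+\frac{50}2=42>1+\frac{81}2\ge1+\frac m2 .
\]

\noindent\textbf{Case 2}: Every ring meets $O$.
\medskip

Let $O$ have $p$ gates and $q$ leaving links. By Claim~\ref{gates}, it suffices to show that $p\ge2$ and $q\ge3m+3$, for then $O$ receives at least $\frac76+\frac m2$.

The graph $H=G-(S\cup T_1)$ is obtained from $G$ by deleting pairwise nonadjacent pieces, each being a single vertex of $S$ or the six vertices on a special face. The neighbors of each piece form a cycle around it. So every face of $H$ is bounded by a cycle, and $H$ is 2-connected. A vertex of an inner component has at least two neighbors in $A\cup B$ unless it is in $T_1$, and distinct vertices of $T_1$ have distinct neighbors in $A$. As there are at least two inner components, some two vertices of $A\cup B$ lie outside $O$. Take two disjoint paths in $H$ from $K$ to these vertices. Their first vertices outside $O$ are gates, so $p\ge2$.

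To bound $q$, note that every ring not contained in $O$ has at least two links leaving $O$. Suppose first that $m=0$. An inner component contains or is adjacent to a vertex of $S$, so some $s\in S$ lies outside $O$. If $s$ can be chosen on a ring, then this ring and a ray through $s$ give $q\ge3$. Otherwise $s$ lies inside $R_0$. The six straight grid paths from $s$ to $R_0$, viewed as paths of links, then end in $O$ and give $q\ge6$.

Now suppose that $m\ge1$. Let $Z$ be a special face with exactly $\mu\in[1,3]$ of its vertices of $T_1$ in inner components. Since the zones are disjoint, it suffices to find $2(\mu+3)\ge3\mu+3$ leaving links in the zone of each such $Z$. If none of the first six rings of the zone is contained in $O$, these rings supply 12 leaving links, which is enough. The same holds for the last six rings. So we may assume that $Z$ lies between two rings of its zone that are contained in $O$. Then every line through a corner of $Z$ outside $O$ has two leaving links in the zone. At least two corners of $Z$ lie outside $O$, and all three do if $\mu\ge2$. Two corners lie on five lines in all, and three corners lie on six. So there are at least $\mu+3$ such lines, as required.
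\end{proof}

By \eqref{total} and Claims~\ref{inner} and~\ref{outer},
\[
|W|+\frac m2>\frac32\bigl(c(G-W)-1\bigr)+1+\frac m2 ,
\]
that is, $2|W|>3c(G-W)-1$. Both sides are integers, so $2|W|\ge3c(G-W)$. Hence $G$ is $\frac32$-tough, and with Claim~\ref{nofactor} this proves Theorem~\ref{main}. \qed

\end{document}
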